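\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\del}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cord}{\operatorname{Cord}}

\begin{document}

\title[Links with Legendrian isotopic conormals]{Links in the three-sphere with\\ Legendrian isotopic conormals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Shende, the Legendrian conormal determines a knot in $\R^3$ up to mirror image. We show that the corresponding statement fails in closed 3-manifolds. We construct infinitely many pairs of links in $S^3$ whose unit conormal bundles are Legendrian isotopic and whose groups are not isomorphic, and a pair of knots with the same properties in a spherical space form. The two links in each pair have isomorphic fully noncommutative cord algebras. Hence this algebra, taken as a ring, does not determine a link in $\R^3$ up to mirror image.
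\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The passage from a link $L$ in a 3-manifold $M$ to its unit conormal bundle $\Lambda_L\subset S^*M$ turns smooth isotopies into Legendrian isotopies. It underlies Ng's cord algebra \cite{Ng} and the knot contact homology of Ekholm-Etnyre-Ng-Sullivan \cite{EENS}, who ask how much of $L$ the Legendrian isotopy class of $\Lambda_L$ remembers. For knots in $\R^3$, Shende \cite{Sh} proved that it remembers the knot up to mirror image, and Ekholm-Ng-Shende \cite{ENS} gave a second proof by holomorphic curves. Both proofs recover the knot group from a cotangent fiber which the isotopy never meets. Such a fiber exists because $\R^3$ is noncompact.

On the other hand, Bae-Kim-Oh \cite{BKO} attach invariants to a knot $K$ in a \emph{closed} 3-manifold. Their idea is to trade the conormal of $K$ for that of the torus $T=\del N(K)$, and to study it over the complement $M\setminus K$. They point out that the complement is where the finer information about $K$ is to be found.

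In the present article we answer the completeness question for conormals in closed 3-manifolds, which to our knowledge has been open for $S^3$. The answer is negative: $\Lambda_L$ does not even determine $\pi_1(M\setminus L)$.

\subsection{Construction of the links and the knots}

Our first main theorem is the following.

\begin{thm}\label{thm:links}
There are infinitely many pairs of links $L,\,L'\subset S^3$ such that $\Lambda_L$ and $\Lambda_{L'}$ are Legendrian isotopic in $S^*S^3$, while
$$
\pi_1(S^3\setminus L)\not\cong\pi_1(S^3\setminus L').
$$
In particular $L'$ is isotopic neither to $L$ nor to its mirror image.
\end{thm}

The phenomenon does not require more than one component.

\begin{thm}\label{thm:knots}
There are a spherical space form $M$, with fundamental group of order $72$, and knots $K_+,\,K_-\subset M$ such that $\Lambda_{K_+}$ and $\Lambda_{K_-}$ are Legendrian isotopic in $S^*M$, while $\pi_1(M\setminus K_+)\not\cong\pi_1(M\setminus K_-)$.
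\end{thm}

The two halves of the idea of \cite{BKO} resemble the two halves of each proof. The isotopy passes through the conormal of the boundary torus. Over the ambient manifold, a component of $\Lambda_T$ does not know which side of $T$ is the tubular neighborhood. For a great circle both sides are solid tori, and the geodesic flow carries the conormal of one core through $\Lambda_T$ to the conormal of the other. It does so for all great circles at once. This is classical projective duality. Passing to the complement then produces the obstruction. We delete some components of $L$ and examine the position of the others in the complement of these, and we show that duality changes this position.

\subsection{The cord algebra}

The invariant shown to be complete in \cite{ENS} is knot contact homology \emph{enhanced} by the extra cotangent fiber. By \cite[Theorem 1.1 (1)]{ENS}, an isomorphism of enhanced invariants determines a knot up to mirror image, whether or not it fixes meridian and longitude. Those authors leave open whether the fiber can be dispensed with, that is, whether the fully noncommutative cord algebra suffices. We show that for links it does not. Recall that $\Cord(L)$ is the degree zero part of fully noncommutative link contact homology at $U=1$, and is the same for $\R^3$ and $S^3$ (see \cite{CELN,BEY} and Definition \ref{defn:cord}).

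\begin{thm}\label{thm:cord}
For the pairs in Theorem \ref{thm:links} there is a ring isomorphism $\Cord(L)\cong\Cord(L')$ which matches the idempotents of the components. Hence the ring $\Cord(L)$ does not determine the group of a link in $\R^3$.
\end{thm}

\subsection{Further perspective}

The Weinstein manifold which is associated to $\Lambda_L$ in the arXiv version of \cite{ENS}, and the partially wrapped Fukaya category stopped at $\Lambda_L$, depend only on the Legendrian isotopy class of $\Lambda_L$. By our theorems they do not determine the manifold $M\setminus L$ over which the category of \cite{BKO} is built.

We would like to state clearly what is not proved here. We give no example of \emph{knots in $S^3$}. Our isotopies exchange the meridian and the longitude of each conormal torus. So we make no claim about parametrized isotopies, or about isomorphisms of cord algebras that fix meridians and longitudes. We do not use the Floer theoretic analysis of \cite{BKO}.

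Links of great circles, or equivalently arrangements of 2-planes in $\R^4$, have a literature of their own. We refer readers to \cite{VV,MS,Wl} for their isotopy types and the topology of their complements.

\subsection{Conventions}

We regard $S^3$ both as the unit sphere of $\C^2$ and as the space of rays in $\C^2$. Thus real linear automorphisms of $\C^2$ act on $S^3$. Complex lines, with their complex orientations, have linking number $+1$. We denote the meridian and the Seifert longitude of an oriented knot by $m$ and $l$, the identity matrix by $I$, and the square matrix with all entries $1$ by $J$. We put $\omega=e^{2\pi i/3}$.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{The conormal of the boundary torus}

We identify $S^*S^3$ with the set of pairs $(q,p)$ of orthogonal unit vectors in $\R^4$. The Reeb flow is the geodesic flow
$$
\phi^t(q,p)=(q\cos t+p\sin t,\,-q\sin t+p\cos t).
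$$
For a great circle $C$, let $C^\perp$ be the great circle in the orthogonal 2-plane. Two great circles are disjoint when their planes are complementary, and then so are the orthogonal planes. Hence for a link $L$ of great circles, $L^\perp=\bigcup_{C\subset L}C^\perp$ is again a link.

\begin{lem}\label{lem:flow}
Let $L$ be a link of great circles. Then $\phi^{\pi/2}(\Lambda_L)=\Lambda_{L^\perp}$. If a finite group $G\subset SO(4)$ acts freely on $S^3$ and preserves $L$, then the conormals of $L/G$ and $L^\perp/G$ are Legendrian isotopic in $S^*(S^3/G)$.
\end{lem}

\begin{proof}
We have $\Lambda_C=C\times C^\perp$. For $0<t<\pi/2$, the Legendrian $\phi^t(\Lambda_C)$ is one component of the unit conormal of the torus
$$
\{q\cos t+p\sin t\mid q\in C,\ p\in C^\perp\},
$$
which bounds both the $t$-neighborhood of $C$ and the $(\frac\pi2-t)$-neighborhood of $C^\perp$. Since $\phi^{\pi/2}(q,p)=(p,-q)$, we obtain $\phi^{\pi/2}(\Lambda_C)=C^\perp\times C=\Lambda_{C^\perp}$. The flow consists of contactomorphisms and commutes with $SO(4)$. This finishes the proof.
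\end{proof}

\begin{rem}
The lemma already shows that the two Heegaard cores of a lens space have Legendrian isotopic conormals. Their complements are both solid tori, so this does not give Theorem \ref{thm:knots}.
\end{rem}

\subsection{Great circles as graphs}

For $a,b\in\C$, let $C(a,b)$ be the great circle in the plane
$$
\{(z,w)\in\C^2\mid w=az+b\bar z\},
$$
oriented so that $\arg z$ increases.

\begin{lem}\label{lem:graphs}
\begin{enumerate}
\item $C(a,b)$ and $C(a',b')$ are disjoint if and only if $|a-a'|\ne|b-b'|$. Their linking number is then the sign of $|a-a'|-|b-b'|$.
\item The rotation $(z,w)\mapsto(w,-z)$ takes $C(a,b)^\perp$ to $C(\bar a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The linking number is the intersection sign of the two planes. This is the sign of the determinant $|a-a'|^2-|b-b'|^2$ of the real linear map $z\mapsto(a-a')z+(b-b')\bar z$, which proves (1). The adjoint of $z\mapsto az+b\bar z$ is $w\mapsto\bar aw+b\bar w$. So the orthogonal plane is $\{-z=\bar aw+b\bar w\}$, which proves (2).
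\end{proof}

\subsection{Homotopy equivalences of exteriors}

Let $X$ be a compact orientable irreducible 3-manifold whose boundary is a nonempty union of incompressible tori. It is aspherical. Suppose that a family of disjoint incompressible tori cuts $X$ into Seifert fibered or atoroidal pieces, none of which is $T^2\times[0,1]$. The family is the JSJ system of $X$ provided that no torus has, on its two sides, Seifert fibrations with the same fiber slope (see \cite[\S 1.6]{AFW}).

In all our examples $\del X$ is contained in the Seifert pieces. The characteristic submanifold $\Sigma\subset X$ then consists of the Seifert pieces, slightly shrunk, and of collars of the JSJ tori that meet no Seifert piece. We use the following two classical results.

\begin{thm}[Theorem 24.2 \cite{Jo}]\label{thm:johannson}
Any homotopy equivalence $X\to X'$ of such manifolds is homotopic to a map which restricts to a homotopy equivalence $\Sigma\to\Sigma'$ and to a homeomorphism $\overline{X\setminus\Sigma}\to\overline{X'\setminus\Sigma'}$.
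\end{thm}

\begin{thm}[Theorem 6.1 \cite{Wa}]\label{thm:waldhausen}
Suppose that $X$ is not an interval bundle. Then any $\pi_1$-injective map $X\to X'$ which restricts to a homeomorphism $\del X\to\del X'$ is homotopic, relative to $\del X$, to a homeomorphism.
\end{thm}

\part{Construction of the examples}

In this part we prove the three main theorems. Two propositions on the rigidity of one particular link are postponed until Part 2.

\section{Links in $S^3$}\label{sec:links}

\subsection{The core link}

We define twelve great circles $C_i=C(a_i,b_i)$ by
$$
\begin{aligned}
(a_k,b_k)&=(\omega^k,0), & (a_{k+3},b_{k+3})&=(-\omega^k,\tfrac32) &&\text{for } k=1,2,3,\\
(a_{i+6},b_{i+6})&=(10+b_i,\,a_i) & & &&\text{for } i=1,\dots,6.
\end{aligned}
$$
We have $(\bar a_i,b_i)=(a_{\tau(i)},b_{\tau(i)})$ for the permutation
$$
\tau=(1\,2)(4\,5).
$$
For $c\in\C$ we put
$$
C_i(c)=\begin{cases}C(a_i+c,\,b_i)&\text{for } i\le6,\\ C(a_i,\,b_i+c)&\text{for } i>6.\end{cases}
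$$
Let $Q_{ij}=\lk(C_i,C_j)$ for $i\neq j$, and $Q_{ii}=\lk(C_i,C_i(c))$ for $c\neq0$. The number $|\omega^j+\omega^k|$ is $2$ for $j=k$ and $1$ otherwise. For $i\le6<j$ we have $|a_i-a_j|\ge9$ and $|b_i-b_j|\le\frac52$. Therefore Lemma \ref{lem:graphs} shows that the $C_i$ are disjoint and that
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}Q_0&J\\ J&-Q_0\end{pmatrix},\qquad
Q_0=\begin{pmatrix}J&2I-J\\ 2I-J&J\end{pmatrix},
\end{equation}
with blocks of size $6$ and $3$ respectively. All entries of $Q$ are $\pm1$, and $Q_{\tau(i)\tau(j)}=Q_{ij}$.

For small $r>0$, the sets $N_i=\bigcup_{|c|\le r}C_i(c)$ are disjoint tubular neighborhoods of the $C_i$. We denote
$$
T_i=\del N_i,\qquad X_0=S^3\setminus\bigcup_i\Int N_i.
$$
The circles $C_i(c)$ with $|c|=r$ fiber $T_i$ with slope
$$
h_i=l_i+Q_{ii}m_i.
$$
Since all linking numbers are nonzero, $X_0$ is irreducible and each $T_i$ is incompressible.

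The following are the two propositions proved in Part 2.

\begin{prop}\label{prop:annuli}
Every properly embedded annulus in $X_0$ whose two boundary curves lie on the same torus $T_i$ with slope $h_i$ is boundary parallel.
\end{prop}

\begin{prop}\label{prop:rigid}
There is no homeomorphism $g$ of $X_0$ such that $g(T_i)=T_{\tau(i)}$ and $g_*h_i=\pm h_{\tau(i)}$ for all $i$.
\end{prop}

\subsection{Wrap-up of the construction}

Choose pairwise distinct integers $n_1,\dots,n_{12}\ge2$ and a real number $\delta>0$ with $n_i\delta<r$ for all $i$. We define
\begin{equation}\label{eq:L}
L=\bigcup_{i=1}^{12}\ \bigcup_{k=1}^{n_i}C_i(k\delta),\qquad
L'=\bigcup_{i=1}^{12}\ \bigcup_{k=1}^{n_i}C_{\tau(i)}(k\delta).
\end{equation}
These links have $\sum n_i$ components, so we obtain infinitely many different pairs.

\begin{proof}[Proof of Theorem \ref{thm:links}]
Since $\delta$ is real, the rotation of Lemma \ref{lem:graphs} takes $L^\perp$ to $L'$. As $SO(4)$ is connected, Lemma \ref{lem:flow} shows that $\Lambda_L$ and $\Lambda_{L'}$ are Legendrian isotopic.

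The exteriors of the two links decompose as
$$
X=X_0\cup\bigcup_iY_i,\qquad X'=X_0\cup\bigcup_iY_i'
$$
with $Y_i,\,Y_i'\subset N_i$. Both $Y_i$ and $Y'_{\tau(i)}$ are products of a circle and a disc with $n_i$ holes, and their fibers are $h_i$ and $h_{\tau(i)}$ respectively.

We first claim that the $Y_i$ and the $Y_i'$ are JSJ pieces. It is enough to show that no JSJ piece $Z$ of $X_0$ adjacent to $T_i$ has a Seifert fibration with fiber $h_i$. Such a piece is neither a solid torus nor $T^2\times[0,1]$, so it contains a vertical annulus with both boundary curves on $T_i$ which is not boundary parallel in $Z$. By Proposition \ref{prop:annuli} this annulus is boundary parallel in $X_0$. The region of parallelism is a solid torus. It cannot contain a JSJ torus, so it lies in $Z$. This contradiction proves the claim. In particular, the components of the characteristic submanifolds that meet $\del X$ and $\del X'$ are exactly the $Y_i$ and the $Y_i'$.

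Now suppose $\pi_1X\cong\pi_1X'$, and let $g:X\to X'$ be a homotopy equivalence as in Theorem \ref{thm:johannson}. A component $Z$ of $\Sigma$ meets $\del X$ if and only if the tori of its frontier are linearly independent in $H_2(Z;\Q)$. This property is preserved by $g$, so each $Y_i$ is mapped by a homotopy equivalence to some $Y_j'$. Since $b_1(Y_i)=n_i+1$ and the $n_i$ are distinct, we have $j=\tau(i)$. The fiber generates the center of $\pi_1Y_i$. Hence $g$ maps $T_i$ homeomorphically to $T_{\tau(i)}$ with $g_*h_i=\pm h_{\tau(i)}$.

The remaining pieces are mapped to one another, so $g$ restricts to a map $X_0\to X_0$ which is a homeomorphism on the boundary. It is $\pi_1$-injective because $X_0\subset X$ is. By Theorem \ref{thm:waldhausen} it is homotopic, relative to the boundary, to a homeomorphism. This contradicts Proposition \ref{prop:rigid}.
\end{proof}

\section{Knots in a spherical space form}\label{sec:knots}

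In this section we write a unit quaternion as $q=z+wj$. Let $T^*$ be a binary tetrahedral group of unit quaternions containing $\omega\in\C$, and let $\mu_n\subset\C$ be the group of $n$-th roots of unity. Let $\chi:T^*\to\mu_3$ be the homomorphism with $\chi(\omega)=\omega$. Its kernel is a quaternion group of order $8$. We consider the group
$$
G=\{(g,\zeta)\in T^*\times\mu_9\mid\chi(g)=\zeta^3\},\qquad (g,\zeta)\cdot q=gq\zeta^{-1},
$$
which has order $72$. If $(g,\zeta)$ has a fixed point, then $g$ and $\zeta$ are conjugate and so have the same order. This order is not $9$, since $T^*$ has no such element. It is not $3$, since then $g\in\ker\chi$. So the action is free, and we put $M=S^3/G$.

The group $G$ commutes with right multiplication by $e^{it}$. On the orbit space $S^2$ of this circle action it acts as the tetrahedral rotation group. Thus $M$ is Seifert fibered over $S^2(2,3,3)$, and the two fibers of order $3$ are the images of $\{w=0\}$ and $\{z=0\}$. Each of these circles has four $G$-translates. Both have the stabilizer
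$$
G_0=\langle(-1,1),\ (\omega,e^{2\pi i/9})\rangle,\qquad (g,\zeta)\cdot(z,w)=(g\zeta^{-1}z,\ g\zeta w).
$$
For small $r>0$, the tubes $N_+=\{|w|\le r|z|\}$ and $N_-=\{|z|\le r|w|\}$ are disjoint from their translates by $G\setminus G_0$.

Left multiplication by $e^{is}$ also preserves $N_\pm$ and commutes with $G_0$. It defines a second Seifert fibration of the solid torus $N_\pm/G_0\subset M$. As $G_0$ multiplies $w/z$ by $\zeta^2$, the core is an exceptional fiber of order $9$.

\begin{defn}
Fix a real number $c$ with $0<c<r$. We denote by $K_+$ and $K_-$ the images in $M$ of the great circles $\{w=cz\}$ and $\{z=-cw\}$.
\end{defn}

These are regular fibers of the second fibration, so they are embedded knots.

\begin{proof}[Proof of Theorem \ref{thm:knots}]
The two great circles are orthogonal. Applying Lemma \ref{lem:flow} to their $G$-orbits, we obtain the Legendrian isotopy.

The exterior of $K_\pm$ is the union of two pieces along $T_\pm=\del N_\pm/G_0$. The piece $X_\pm=M\setminus\Int(N_\pm/G_0)$ is fibered by right multiplication over a disc with cone points of orders $2$ and $3$. The piece $A_\pm\subset N_\pm/G_0$ is fibered by left multiplication over an annulus with one cone point. We use the coordinates $(s,t)$ on $\del N_\pm$ given by
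$$
(\arg z,\arg w)=(\pi(s-t),\ \pi(s+t)).
$$
They identify both $H_1(T_+)$ and $H_1(T_-)$ with the lattice
$$
\Gamma=\Z^2+\Z\cdot(\tfrac23,\tfrac29)\subset\R^2.
$$
The fiber of $A_\pm$ lies on the $s$-axis and the fiber of $X_\pm$ on the $t$-axis. In particular $X_\pm$ and $A_\pm$ are the JSJ pieces.

We next compute the kernel of $H_1(T_\pm;\Q)\to H_1(X_\pm;\Q)$, which is one dimensional. Orient the four translates of the core of $N_\pm$ by right multiplication $(z,w)\mapsto(e^{it}z,e^{-it}w)$. Their pairwise linking numbers are $-1$. The sum $\ell_\pm$ of the linking numbers with these four circles is a $G$-invariant cohomology class on their complement, so it descends to $H^1(X_\pm;\Q)$. On a curve in $\del N_\pm$ along which $(\arg z,\arg w)$ winds $(x,y)$ times, we find
$$
\ell_+=y-3x,\qquad \ell_-=3y-x.
$$
Hence the kernel is spanned by $(s,t)=(2,\pm1)$.

Suppose that the two knot groups are isomorphic, and apply Theorem \ref{thm:johannson}. Since $b_1(X_\pm)=1$ and $b_1(A_\pm)=2$, we obtain homotopy equivalences $X_+\to X_-$ and $A_+\to A_-$ which induce the same automorphism $\theta$ of $\Gamma$. The fibers generate the centers of the fundamental groups of the pieces, so $\theta$ preserves both axes. Being an automorphism of a lattice, it acts on each of them by $\pm1$. It also takes the line through $(2,1)$ to the line through $(2,-1)$. Therefore $\theta=\pm\operatorname{diag}(1,-1)$. This gives $(\frac23,-\frac29)\in\Gamma$ and so $(0,\frac49)\in\Gamma$. But every element of $\Gamma$ with $s\in\Z$ has $t\in\frac13\Z$. This contradiction finishes the proof.
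\end{proof}

\section{Cord algebras of dual links}\label{sec:cord}

Let $L=L_1\cup\dots\cup L_n$ be an oriented link in $S^3$, with group $\pi$ and peripheral homomorphisms $P_i=\langle m_i,l_i\rangle\cong\Z^2\to\pi$.

\begin{defn}[Cord algebra \cite{Ng,CELN}]\label{defn:cord}
Let $e_i$ be the unit of the $i$-th factor of $\prod_i\Z P_i$. The ring $\Cord(L)$ is generated by $\prod_i\Z P_i$ and by elements $[\gamma]_{ij}=e_i[\gamma]_{ij}e_j$ for $\gamma\in\pi$, subject to
$$
[1]_{ii}=e_i-m_i,\qquad p[\gamma]_{ij}p'=[p\gamma p']_{ij},\qquad
[\gamma]_{ik}[\gamma']_{kj}=[\gamma\gamma']_{ij}-[\gamma m_k\gamma']_{ij}
$$
for $p\in P_i$ and $p'\in P_j$.
\end{defn}

We first describe this ring by sheaves, following Berest-Eshmatov-Yeung \cite{BEY}. Let $\mathsf D_L\subset D^b(\Z_{S^3})$ consist of the complexes whose cohomology is locally constant on $L$ and on $S^3\setminus L$, with no finiteness condition. Equivalently, the microsupport lies in the union of $\nu^*L$ and the zero section \cite[\S 8.4]{KS}. Choose points $p_i\in\Lambda_{L_i}$ and define the functor
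$$
\Phi_L(F)=\bigoplus_{i=1}^nH^1\bigl(\mu hom(\Z_{L_i},F)_{p_i}\bigr)
$$
from $\mathsf D_L$ to abelian groups.

\begin{lem}\label{lem:end}
The endomorphism ring of $\Phi_L$ is $\Cord(L)$, and $e_i$ is the projection to the $i$-th summand.
\end{lem}

\begin{proof}
We recall the gluing description of perverse sheaves \cite{MV}, which needs no finiteness. On a normal disc to $L_i$, an object $F$ is given by its nearby stalk $V$ with monodromy $m_i$, its stalk $U_i$ at the center, and a map from $U_i$ to the homotopy fiber of $1-m_i:V\to V$. In terms of
$$
W_i=\operatorname{Cone}(U_i\to V)\cong\mu hom(\Z_{L_i},F)_{p_i}[1],
$$
this is a factorization of $1-m_i$ through $W_i$. The functors $V$ and $W_i$ are exact for the perverse t-structure, normalized so that $V$ lies in degree $0$. The heart is the category of data
$$
V\xrightarrow{\ u_i\ }W_i\xrightarrow{\ v_i\ }V,\qquad v_iu_i=1-m_i,\quad u_iv_i=1-m_i,
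$$
where $V$ is a $\Z\pi$-module, $W_i$ is a $\Z P_i$-module and $u_i,\,v_i$ are $P_i$-equivariant. These data are the modules over a ring $\mathsf T$ with idempotents $e_0,e_1,\dots,e_n$. Put $e=e_1+\dots+e_n$.

By naturality with respect to the truncation maps, an endomorphism of $\Phi_L$ is the same as an endomorphism of its restriction $\bigoplus_iW_i$ to the heart. This restriction is represented by $\mathsf Te$, so its endomorphism ring is $e\mathsf Te$.

The assignment $[\gamma]_{ij}\mapsto u_i\gamma v_j$ defines a surjection $\Cord(L)\to e\mathsf Te$. For injectivity, it is enough to extend any $\Cord(L)$-module $W=\bigoplus_iW_i$ to a $\mathsf T$-module. Let $\pi$ act on $\bigoplus_i\operatorname{Hom}_{P_i}(\Z\pi,W_i)$ by right translation. Let $V$ be the submodule generated by the elements
$$
v_j(x)=\bigl(\gamma\mapsto[\gamma]_{ij}x\bigr)_i,\qquad x\in W_j,
$$
and let $u_i$ be evaluation of the $i$-th component at $1$. The three relations of Definition \ref{defn:cord} give, in order, $u_iv_i=1-m_i$, the equivariance, and $v_ku_k=1-m_k$. Moreover $u_i\gamma v_j=[\gamma]_{ij}$. This finishes the proof.
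\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cord}]
Since $L'$ is a rotation of $L^\perp$, it is enough to compare $L$ with $L^\perp$. By \cite[Theorem 3.7 and Proposition 3.12]{GKS}, the flow $\phi^t$ has a unique sheaf quantization. At $t=\pi/2$ it gives an autoequivalence $\mathcal K$ of $D^b(\Z_{S^3})$ which moves microsupports by $\phi^{\pi/2}$ away from the zero section. By Lemma \ref{lem:flow}, it restricts to an equivalence $\mathsf D_L\to\mathsf D_{L^\perp}$.

Put $p_i'=\phi^{\pi/2}(p_i)$. Being a quantized contact transformation, $\mathcal K$ induces natural isomorphisms
$$
\mu hom(\Z_{L_i},F)_{p_i}\cong\mu hom(\mathcal K\Z_{L_i},\mathcal KF)_{p_i'}
$$
and takes simple sheaves to simple sheaves \cite[Theorems 7.2.1 and 7.5.11]{KS}. Hence $\mathcal K\Z_{L_i}$ is microlocally isomorphic at $p_i'$ to $\Z_{L_i^\perp}[d_i]$ for some integer $d_i$. By uniqueness, $\mathcal K$ commutes with $SO(4)$. This group is transitive on the pairs $(C,p)$ with $C$ a great circle and $p\in\Lambda_C$. So all the $d_i$ are equal to one integer $d$, and
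$$
\Phi_L\cong\Phi_{L^\perp}\circ\mathcal K[-d]
$$
summand by summand. The theorem now follows from Lemma \ref{lem:end}.
\end{proof}

\part{Rigidity of the core link}

It remains to prove Propositions \ref{prop:annuli} and \ref{prop:rigid}. We keep the notation of Section \ref{sec:links}.

\section{Essential annuli}

\begin{proof}[Proof of Proposition \ref{prop:annuli}]
Suppose that $A$ is such an annulus and is not boundary parallel in $X_0$. The curve $h_i$ generates the homology of the solid torus $V=S^3\setminus\Int N_i$. So $A$ is incompressible in $V$, hence boundary parallel in $V$, and it cuts $V$ into two solid tori $V_1,\,V_2$ each of which is a product $A\times[0,1]$. Each of them contains some $C_j$, since otherwise $A$ would be boundary parallel in $X_0$.

The cores of $V_1$ and $V_2$ are parallel copies of $h_i$. They have linking number $Q_{ii}$ with each other and with $C_i$. Therefore a component $C_j\subset V_\nu$ is homologous in $V_\nu$ to $Q_{ii}Q_{ij}$ times the core. We conclude
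\begin{equation}\label{eq:split}
Q_{ii}Q_{ij}Q_{ik}Q_{jk}=1\quad\text{whenever } C_j\subset V_1,\ C_k\subset V_2.
\end{equation}
Consider the graph on the indices different from $i$ in which $j$ and $k$ are joined when $Q_{ii}Q_{ij}Q_{ik}Q_{jk}=-1$. By \eqref{eq:split} it is disconnected. We will show that it is connected.

The product is unchanged if $Q$ is replaced by $-Q$, or by $SQS$ for a diagonal matrix $S$ of signs. By \eqref{eq:Q}, these operations suffice to exchange the two blocks of indices, so we may assume $i\le6$. The pairs in $\{1,\dots,6\}$ with linking number $-1$ form the hexagon $1,5,3,4,2,6$. Let $j_1,\,j_2$ be the neighbors of $i$ in this hexagon. Any index $k\notin\{i,j_1,j_2\}$ has $Q_{ik}=1$, so it is joined to $j_\nu$ exactly when $Q_{j_\nu k}=1$. If $k>6$, this holds for both $\nu$. If $k\le6$, it holds for at least one $\nu$, because a hexagon contains no 4-cycle. Hence the graph is connected, which finishes the proof.
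\end{proof}

\section{Preservation of meridians}

\begin{lem}\label{lem:meridian}
A homeomorphism $g$ as in Proposition \ref{prop:rigid} would extend to an orientation preserving homeomorphism $f$ of $S^3$ with $f(C_i)=C_{\tau(i)}$ for all $i$.
\end{lem}

\begin{proof}
Let $\epsilon=1$ if $g$ preserves the orientation of $X_0$, and $\epsilon=-1$ otherwise. On the boundary tori we have
$$
g_*h_i=s_ih_{\tau(i)},\qquad g_*m_i=\epsilon s_im_{\tau(i)}+d_ih_{\tau(i)}
$$
for signs $s_i$ and integers $d_i$. Put $S=\operatorname{diag}(s_i)$ and $D=\operatorname{diag}(d_i)$. The group $H_1(X_0)$ is free on the $m_j$, and $h_i=\sum_jQ_{ij}m_j$ there. Applying $g_*$ to this relation and using the $\tau$-invariance of $Q$, we derive
\begin{equation}\label{eq:QDQ}
QDQ=SQ-\epsilon\,QS.
\end{equation}

Let $u,\,u'\in\R^{12}$ be the indicator vectors of the first and the last six indices. Then
\begin{equation}\label{eq:Qu}
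Qu=2u+6u',\qquad Qu'=6u-2u'.
\end{equation}
The matrix $Q_0$ acts by $2$ on the vectors $(x,x)$ and by $2J-2I$ on the vectors $(x,-x)$, so it is invertible. On the orthogonal complement of $u$ and $u'$, the matrix $Q$ acts as $Q_0\oplus(-Q_0)$. Together with \eqref{eq:Qu}, this shows that $Q$ is invertible.

Suppose $\epsilon=-1$. As all entries of $Q$ are $\pm1$, any diagonal entry of \eqref{eq:QDQ} gives $\operatorname{tr}D=\pm2$. Now evaluate both sides of \eqref{eq:QDQ}, as quadratic forms, on $u$ and on $u'$ and add. By \eqref{eq:Qu} we obtain
$$
40\operatorname{tr}D=4\sum_{i\le6}s_i-4\sum_{i>6}s_i.
$$
The left hand side has absolute value $80$ and the right hand side at most $48$, which is impossible.

Hence $\epsilon=1$. Then the left hand side of \eqref{eq:QDQ} is symmetric and the right hand side is skew-symmetric, so both vanish. Since $Q$ is invertible, $D=0$. Thus $g$ takes meridians to meridians and extends over the solid tori $N_i$.
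\end{proof}

\section{Chirality in the complement of four fibers}

We now delete four components and look at three others as curves in the complement.

\begin{lem}\label{lem:chiral}
Let $E$ be $C(10,1)$ or $C(0,-9)$, and let $\sigma$ be a permutation of $\{1,2,3\}$. Suppose that $f$ is an orientation preserving homeomorphism of $S^3$ with
$$
f(E)=E,\qquad f(C_k)=C_{\sigma(k)},\qquad f(C_{k+3})=C_{\sigma(k)+3}\quad\text{for } k=1,2,3.
$$
Then $f$ preserves the orientations of $C_1,\,C_2,\,C_3$ if $\sigma$ is even, and reverses them if $\sigma$ is odd.
\end{lem}

\begin{proof}
By Lemma \ref{lem:graphs}, the circles $C(10s,s)$ and $C(0,-9s)$ avoid $C_1,\dots,C_6$ for all $s\ge1$. As $s\to\infty$ they converge smoothly to $\{z=0\}$. After conjugating $f$ by an ambient isotopy, we may therefore assume $E=\{z=0\}$. Since $f$ preserves linking numbers, it multiplies the orientations of $C_1,\,C_2,\,C_3$ by a common sign $\eta$. We have to show $\eta=\operatorname{sgn}\sigma$.

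The Hopf map $w/z$ makes $S^3\setminus(C_1\cup C_2\cup C_3\cup E)$ a trivial circle bundle over
$$
P=\C\setminus\{\omega,\omega^2,\omega^3\}.
$$
The fiber generates the center of the fundamental group, so $f$ induces an outer automorphism $\theta$ of $\pi_1P$. The meridian of $C_k$ projects to the counterclockwise loop around $\omega^k$, and the meridian of $E$ to a loop around $\infty$. So $\theta$ permutes the peripheral classes up to inversion, and it takes the loop around $\omega^k$ to the $\eta$-th power of the loop around $\omega^{\sigma(k)}$. By the Dehn-Nielsen-Baer theorem \cite[Theorem 8.8]{FM}, $\theta$ is induced by a homeomorphism $\bar f$ of $S^2$ preserving the set $\{\omega,\omega^2,\omega^3,\infty\}$. Its degree is $\eta$.

On $C_{k+3}$ we have $w/z=-\omega^k+\frac32\bar z/z$. So $C_{k+3}$ covers twice the round circle $c_k$ of radius $\frac32$ about $-\omega^k$. Roots are unique in a free group, so $\bar f(c_k)$ is freely homotopic in $P$ to $c_{\sigma(k)}$, up to orientation. The circle $c_k$ encloses exactly the two punctures $\omega^j$ with $j\neq k$. It is isotopic to the boundary of a neighborhood of the segment joining them.

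Let $F\to S^2$ be the double cover branched at the four punctures, which is a torus. The preimage of the $k$-th segment is a circle, whose class we denote by $v_k\in H_1(F;\R)$. Each lift of $c_k$ represents $\pm v_k$. Two of the segments share exactly one endpoint, so their preimages cross exactly once. Hence the $v_k$ span three distinct lines. A lift of $\bar f$ to $F$ has degree $\eta$. It therefore acts on $H_1(F;\R)\cong\R^2$ with determinant $\eta$, and it permutes the three lines by $\sigma$. A linear automorphism of $\R^2$ which permutes three distinct lines has positive determinant exactly when it preserves their cyclic order. This proves $\eta=\operatorname{sgn}\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Suppose that $g$ exists, and let $f$ be its extension given by Lemma \ref{lem:meridian}. Applying Lemma \ref{lem:chiral} with $E=C_9=C(10,1)$ and $\sigma=(1\,2)$, we see that $f$ reverses the orientation of $C_3$.

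Next consider the real linear map
$$
\rho(z,w)=(\bar z,\ w-10z).
$$
It takes $C_{i+6}$ to $C_i$ for $i=1,\dots,6$, and it takes $C_3=C(1,0)$ to $C(0,-9)$. The homeomorphism $\rho f\rho^{-1}$ preserves the orientation of $S^3$. Since $\tau$ fixes $3$ and all $i>6$, it satisfies the hypotheses of Lemma \ref{lem:chiral} with $E=C(0,-9)$ and $\sigma=\mathrm{id}$. So it preserves the orientation of $C_3$, which means that $f$ preserves the orientation of $C_9$.

Thus $f$ preserves the orientations of $S^3$ and of $C_9$, and reverses that of $C_3$. This contradicts $\lk(C_3,C_9)=1$, and finishes the proof.
\end{proof}

\end{document}
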